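# Global mean-field phase diagram of one-dimensional spin-½ fermions with *s*- and *p*-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field theory of one-dimensional spin-½ fermions with contact *s*- and *p*-wave interactions is solved without an ansatz. We prove that the grand potential is minimized by a uniform state for all couplings and temperatures, even when all pairing fields may be complex and position dependent. In the mixed singlet–triplet phase the quasiparticle spectrum is independent of density, which gives the ground-state phase boundaries in closed form. All transitions between the superfluids are of second order. The triple points, first-order lines and metastable phase reported earlier for this theory do not exist. When the Hartree–Fock terms are also kept, the mixed phase becomes mechanically unstable at every coupling.

## I. Introduction

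Ultracold fermions in one dimension can interact through contact forces in both the even and the odd partial wave. The odd, or *p*-wave, interaction is renormalizable in the two-body sector [1,2] and is dual to the δ-interaction of bosons [3], provided the field theory includes a three-body coupling [4]. For spin-polarized fermions, Liu and Hu [5] recently tested the mean-field (MF) and Gaussian-fluctuation theories against the exact solution. For two components with both interactions present, recent work has concentrated on few-body clusters [6–8].

The many-body phase diagram was studied by Nikolaeva, Hryhorchak and Pastukhov [9]. They assumed uniform order parameters with equal triplet amplitudes and solved the zero-temperature MF equations numerically. They reported singlet (S), triplet (T) and mixed (M) phases, first-order transition lines, two triple points and a second, metastable mixed phase. The role of a *p*-wave interaction between unlike spins was left open. Mixed-parity states are also known from numerical MF studies of Hubbard chains [10,11] and from Ginzburg–Landau theory [12].

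The aim of this paper is to determine the phase diagram analytically and to prove that no other configuration of the pairing fields competes with it. Several of our tools have precedents. The preference for unitary pairing goes back to Balian and Werthamer [13], and concavity arguments for pairing functionals appear in Refs. [14,15]. Elliptic integrals were used for the *s*-wave crossover in Ref. [16]. Our trace inequality plays the role of the relative-entropy bound of Ref. [17]. That bound gives translation invariance under a spectral assumption [18] or near the critical temperature [19]. Here we establish the required positivity for both partial waves, with no restriction on coupling or temperature.

## II. Model description

We consider fermions on a ring of length $L$, in units where the kinetic energy is $k^2$, and write $\xi_k=k^2-\mu$. The symbol $\int_k$ means $L^{-1}\sum_k$, or $\int dk/2\pi$ in the thermodynamic limit. A pair with momenta $k_{1,2}=Q/2\pm k$ is annihilated by

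$$
S_Q=\sum_{|k|\le\Lambda}\psi_{\downarrow k_2}\psi_{\uparrow k_1},\qquad
P_{\sigma\sigma',Q}=\sum_{|k|\le\Lambda}k\,\psi_{\sigma' k_2}\psi_{\sigma k_1}.
$$

The Hamiltonian is

$$
H=\sum_{k,\sigma}k^2\psi^\dagger_{\sigma k}\psi_{\sigma k}
-\frac1L\sum_Q\Big[g_sS_Q^\dagger S_Q+\frac G2\sum_\sigma P^\dagger_{\sigma\sigma,Q}P_{\sigma\sigma,Q}+G'P^\dagger_{\uparrow\downarrow,Q}P_{\uparrow\downarrow,Q}\Big].
\tag{1}
$$

The model of Ref. [9] is the case $G'=0$, with $G=-g_{p,\Lambda}$. We cut off the relative momentum, so that a moving pair keeps its scattering length [7].

### A. Two-body couplings

The two-body problem fixes [2,9]

$$
g_s=\frac4{a_s},\qquad \frac1G=-\frac1{4a_p}+\int_{|k|\le\Lambda}\frac12 ,
\tag{2}
$$

where the last sum runs over the same relative momenta as in the pair operator. The same relation connects $G'$ with a length $a_p'$. We take $a_s>0$ and allow any real $1/a_p$. For large $\Lambda$ the bare coupling $G$ is positive. The total density is $n=2p_F/\pi$, and we write $r=a_s/a_p$.

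## III. Mean-field consideration

As in Ref. [9], we first decouple (1) in the pairing channels only. We allow arbitrary complex fields with any finite number of harmonics. They are a scalar $\Delta_Q$ and a symmetric spin matrix $\hat\eta_Q$, with diagonal entries $\eta_{\uparrow Q},\eta_{\downarrow Q}$ and off-diagonal entry $\eta_{0Q}$. The Bogoliubov–de Gennes matrix is

$$
h=\begin{pmatrix}\xi&\mathcal D\\ \mathcal D^\dagger&-\xi\end{pmatrix},\qquad
\mathcal D(k_1,k_2)=\Delta_Q\begin{pmatrix}0&-1\\1&0\end{pmatrix}+k\,\hat\eta_Q .
$$

At inverse temperature $\beta\le\infty$ the grand potential is

$$
\Omega=\sum_k\xi_k-\frac14\operatorname{Tr}\varphi(h^2)
+L\sum_Q\Big[\frac{|\Delta_Q|^2}{g_s}+\frac{|\eta_{\uparrow Q}|^2+|\eta_{\downarrow Q}|^2}{2G}+\frac{|\eta_{0Q}|^2}{G'}\Big].
\tag{3}
$$

Here $\varphi(u)=(2/\beta)\ln[2\cosh(\beta\sqrt u/2)]$, which becomes $\sqrt u$ at $\beta=\infty$. The function $\varphi$ is increasing and strictly concave. The zero-range limit is the lower limit of (3) as $\Lambda\to\infty$ at fixed fields.

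The triplet terms in the bracket are at least $\|\hat\eta_Q\|^2/(2\max(G,G'))$, where $\|\hat\eta\|^2=\operatorname{tr}\hat\eta\hat\eta^\dagger$. From now on $a_p$ refers to the more attractive channel:

$$
1/a_p\ \to\ \max(1/a_p,\,1/a_p').
\tag{4}
$$

### A. Uniform order parameters

Let only $Q=0$ be present, and set $x=|\Delta|^2$ and $y=\|\hat\eta\|^2/2$. The squared quasiparticle energies are $\xi_k^2+s_\pm^2$, where $s_\pm$ are the singular values of $\mathcal D(k,-k)$. Since $s_+^2+s_-^2=2(x+yk^2)$, concavity of $\varphi$ gives $\Omega/L\ge\omega(x,y)$, with

$$
\omega=\int_k\Big[\xi_k-\varphi(\mathcal E_k^2)+\frac y2\Big]+\frac{a_sx}4-\frac y{4a_p},\qquad
\mathcal E_k^2=\xi_k^2+x+yk^2 .
\tag{5}
$$

Equality holds exactly when the pairing is unitary ($s_+=s_-$) and uses only the most attractive triplet channel. Such states exist. Take $\Delta=\sqrt x$, with $\eta_\uparrow=\eta_\downarrow=\sqrt y$ if $G\ge G'$, or with $\eta_0=i\sqrt y$ if $G'\ge G$.

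The quantity $\mathcal E_k^2$ is linear in $(x,y)$, and its values at two different $k^2$ determine $(x,y)$. Hence $\omega$ is strictly convex on the quadrant $x,y\ge0$. Define

$$
w_k=\frac{\mathcal E_k}{\tanh(\beta\mathcal E_k/2)},\qquad
A=2\int_k\frac1{w_k},\qquad B=2\int_k\Big(1-\frac{k^2}{w_k}\Big).
$$

Then

$$
4\partial_x\omega=a_s-A,\qquad 4\partial_y\omega=B-\frac1{a_p},\qquad n=-\partial_\mu\omega=\frac{B+\mu A}2 .
\tag{6}
$$

The function $A$ decreases and $B$ increases in both variables. Moreover, $A\to0$ as $x\to\infty$, and $B\to\infty$ as $y\to\infty$. So $\omega$ has exactly one minimizer, with value $\omega_*$. It is characterized by

$$
A\le a_s\quad(\text{equality if }x>0),\qquad B\ge1/a_p\quad(\text{equality if }y>0).
\tag{7}
$$

Being unique, the minimizer is continuous in $\mu$, $\beta$ and the couplings, and it converges as $L\to\infty$. The pressure $\mathcal P=-\omega_*$ is therefore differentiable in $\mu$. At fixed $(x,y)$ the function $-\omega$ is strictly convex in $\mu$, except in the vacuum. Thus $n(\mu)$ is continuous, and it increases strictly wherever $n>0$. Fixing the chemical potential, the density or the pressure gives the same diagram.

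For $G'=0$ we can also exclude metastable uniform states. Choose $\Delta\ge0$ and put $z=\eta_\uparrow\eta_\downarrow$. At fixed $x,y$ this number ranges over the disc $|z|\le y$, and

$$
(s_+s_-)^2=x^2+2xk^2\operatorname{Re}z+k^4|z|^2 .
$$

At fixed $s_+^2+s_-^2$, increasing this product lowers $\Omega$. If $x>0$, we can increase it for all $k\ne0$ by rotating $z$ towards the positive axis and then increasing $z$ up to $y$. If $x=0$, we simply increase $|z|$. Every local minimum of $\Omega$ at given $\mu$ is therefore unitary. It is then a local minimum of the convex function $\omega$, and so it is the global one.

In particular, the "antisymmetric" mixed state of Ref. [9] has $z=-y$ and is a strict *maximum* with respect to the relative phase. This holds at every $\mu$, so the state is unstable in every ensemble.

### B. Non-uniform order parameters

Let $h$ be any finite Hermitian matrix. Choose numbers $\mathcal E_i\ge0$ such that $w_i=\mathcal E_i/\tanh(\beta\mathcal E_i/2)$ is positive. We claim that

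$$
\operatorname{Tr}\varphi(h^2)\le\sum_i\Big[\varphi(\mathcal E_i^2)-\frac{\mathcal E_i^2}{2w_i}\Big]+\sum_{ij}\frac{|h_{ij}|^2}{w_i+w_j}.
\tag{8}
$$

To prove this, put $X=\tanh(\beta h/2)$, or $X=\operatorname{sgn}h$ at $\beta=\infty$, and let $t_i=(X^2)_{ii}\in[0,1]$. The splitting into energy and entropy reads

$$
\operatorname{Tr}\varphi(h^2)=\operatorname{Tr}Xh+\operatorname{Tr}f(X^2),\qquad
f(t)=\frac2\beta\Big[\ln2-\sum_{j\ge1}\frac{t^j}{2j(2j-1)}\Big].
$$

Since $f$ is concave, $\operatorname{Tr}f(X^2)\le\sum_if(t_i)$. Applying $|X_{ji}h_{ij}|\le|h_{ij}|^2/(w_i+w_j)+(w_i+w_j)|X_{ij}|^2/4$ to each term gives

$$
\operatorname{Tr}Xh\le\sum_{ij}\frac{|h_{ij}|^2}{w_i+w_j}+\frac12\sum_iw_it_i .
$$

The concave function $w_it/2+f(t)$ is largest at $t=\tanh^2(\beta\mathcal E_i/2)$. There it equals $\varphi(\mathcal E_i^2)-\mathcal E_i^2/2w_i$, which proves (8).

We apply (8) at finite $L$, using the energies $\mathcal E_k$ of the uniform minimizer. All $w_k$ are positive by (7). Only finitely many modes are coupled by $\mathcal D$, and the remaining ones do not contribute as $\Lambda\to\infty$. The singlet and triplet matrices are orthogonal, so $\operatorname{tr}\mathcal D\mathcal D^\dagger=2|\Delta_Q|^2+k^2\|\hat\eta_Q\|^2$.

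The terms that do not contain the trial fields add up to

$$
\int_k\Big[\xi_k-\varphi(\mathcal E_k^2)+\frac{x+yk^2}{2w_k}\Big]=\omega-x\partial_x\omega-y\partial_y\omega=\omega_* ,
$$

where the last step uses (7). In the zero-range limit we obtain

$$
\frac\Omega L\ge\omega_*+\sum_Q\Big[\Pi_s(Q)|\Delta_Q|^2+\frac12\Pi_p(Q)\|\hat\eta_Q\|^2\Big],
\tag{9}
$$

where, with $w_{1,2}=w_{k_{1,2}}$,

$$
\Pi_s=\frac{a_s}4-\int_k\frac1{w_1+w_2},\qquad
\Pi_p=-\frac1{4a_p}+\int_k\Big[\frac12-\frac{k^2}{w_1+w_2}\Big].
$$

The signs of these kernels follow from the identity

$$
\frac{u_1^2}{w_1}+\frac{u_2^2}{w_2}-\frac{(u_1+u_2)^2}{w_1+w_2}=\frac{(u_1w_2-u_2w_1)^2}{w_1w_2(w_1+w_2)} .
$$

For the singlet we take $u_1=u_2=1$. For the triplet we take $u_1=k_1$ and $u_2=-k_2$, so that $u_1+u_2=2k$. Both $1/w_k$ and $1-k^2/w_k$ are absolutely summable, so their arguments may be shifted. This gives

$$
\begin{aligned}
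\Pi_s(Q)&=\partial_x\omega+\int_k\frac{(w_1-w_2)^2}{4w_1w_2(w_1+w_2)},\\
\Pi_p(Q)&=\partial_y\omega+\int_k\frac{(k_1w_2+k_2w_1)^2}{4w_1w_2(w_1+w_2)} .
\end{aligned}
\tag{10}
$$

The derivatives are non-negative by (7). For $Q\ne0$ both integrals are strictly positive, because at large $k$ we have $w_1-w_2\simeq2kQ$ and $k_1w_2+k_2w_1\simeq k^2Q$.

*Thus, for all couplings, temperatures and ring lengths, the minimizers of (3) are exactly the uniform unitary states determined by (7).* Fulde–Ferrell states, pair-density waves and phase-separated configurations all lie higher. The interspecies *p*-wave interaction changes the diagram only through the replacement (4). At $a_p'=a_p$ the triplet changes its spin orientation, while $x$ and $y$ stay continuous.

## IV. Phase diagram

We now set $L=\infty$. The phases are S ($x>0=y$), T ($y>0=x$) and M ($x,y>0$).

### A. Arbitrary temperature

At fixed $\mu$ and finite $\beta$, conditions (7) give the whole diagram in the $(a_s,1/a_p)$ plane.

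- M is the image of the open quadrant under the map $(x,y)\mapsto(A,B)$. This map is injective by strict convexity.
- S consists of the points with $a_s=A(x,0)$ and $1/a_p\le B(x,0)$ for some $x>0$.
- T consists of the points with $a_s\ge A(0,y)$ and $1/a_p=B(0,y)$ for some $y>0$.
- The normal phase is the region $a_s\ge A(0,0)$, $1/a_p\le B(0,0)$.

All transitions are continuous. The phases S and T touch only at the tetracritical point $(A(0,0),B(0,0))$.

The mixed phase has a further property. Write

$$
\mathcal E_k^2=k^4+bk^2+C,\qquad b=y-2\mu,\qquad C=x+\mu^2 .
$$

Equation (5) becomes

$$
\omega=F(b,C)-\frac{a_s\mu^2}4-\frac\mu{2a_p},\qquad
F=\int_k\Big[k^2+\frac b2-\varphi(\mathcal E_k^2)\Big]+\frac{a_sC}4-\frac b{4a_p}.
\tag{11}
$$

The function $F$ is strictly convex on the set where all $\mathcal E_k^2\ge0$, and *it does not contain* $\mu$. The chemical potential enters the minimization only through the constraints $b\ge-2\mu$ and $C\ge\mu^2$.

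The state is mixed exactly when $F$ has a stationary point that satisfies both constraints strictly. There is at most one stationary point. Denoting it by $(b,C)$ and its value by $F_*$, we find that M occupies the interval

$$
\max(-\sqrt C,\,-b/2)<\mu<\sqrt C .
\tag{12}
$$

Throughout this interval the spectrum $\mathcal E_k$ does not change, and

$$
x=C-\mu^2,\qquad y=b+2\mu,\qquad \mathcal P=\frac{a_s\mu^2}4+\frac\mu{2a_p}-F_* .
\tag{13}
$$

Differentiation gives $2n=a_s\mu+1/a_p$. This relation was found at zero temperature in Ref. [9], and we see that it holds at any temperature.

### B. Ground state

At $\beta=\infty$, put $C=\kappa^4$ and $b=2\kappa^2(1-2m)$, with $\kappa>0$ and $m<1$. This covers every strictly positive spectrum. Substitute $k=\kappa t$ with $t=\tan(\theta/2)$. Then $\mathcal E_k=\kappa^2(1+t^2)W$, where $W=\sqrt{1-m\sin^2\theta}$. Using

$$
\frac{t^2}{2W}=\frac{d(tW)}{d\theta}+\frac1{2W}-W
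$$

and $t(1-W)\to0$ as $\theta\to\pi$, we obtain

$$
A=\frac{2K}{\pi\kappa},\qquad B=\frac{2\kappa}\pi(2E-K).
\tag{14}
$$

Here $K$ and $E$ are the complete elliptic integrals with parameter $m$. The stationary point of $F$ is therefore given by

$$
r=R(m)\equiv\frac4{\pi^2}K(2E-K),\qquad \kappa=\frac{2K}{\pi a_s}.
\tag{15}
$$

The standard derivatives of $K$ and $E$ give

$$
R'(m)=-\frac{4E(K-E)}{\pi^2m(1-m)}<0 .
$$

Also $R(-\infty)=+\infty$, $R(0)=1$ and $R(1^-)=-\infty$. So (15) has exactly one solution for every real $r$, and the interval (12) is never empty.

The integral in (11) has degree three under the scaling $(b,C)\to(\lambda^2b,\lambda^4C)$. By Euler's relation it equals $bB/6-CA/3$, so

$$
F_*=-\frac1{12}\Big(a_s\kappa^4+\frac b{a_p}\Big).
\tag{16}
$$

It remains to identify the neighbours of M. By (7) and (14), the vacuum $x=y=0$ is the minimizer exactly for $\mu\le-[\max(1/a_s,1/a_p)]^2$. For $\mu\ge0$ it is excluded because $A(0,0)=\infty$.

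Above this threshold and outside (12), the state is S or T. By continuity it cannot pass from one to the other without $x$ and $y$ both vanishing. Its type is therefore fixed by the end points of (12):

- At $\mu=\kappa^2$ we have $x=0$ and $y=4\kappa^2(1-m)>0$.
- At the lower end, if $m>0$, we have $y=0$ and $x=4m(1-m)\kappa^4>0$.
- At the lower end, if $m<0$, we have $x=0$ and $y=-4m\kappa^2>0$.

Converting to density with $a_sp_F=\frac\pi4(r+\mu a_s^2)$, we arrive at the main result.

*For each $r=a_s/a_p$, let $m$ solve (15) and put $m_+=\max(m,0)$. The ground state is mixed if and only if*

$$
\boxed{\ \frac{\pi r}4+(2m_+-1)\frac{K^2}\pi\;<\;a_sp_F\;<\;\frac{\pi r}4+\frac{K^2}\pi\ }
\tag{17}
$$

*With increasing density the phases appear in the following order.*

| Couplings | Parameter | Sequence |
|---|---|---|
| $a_s/a_p<1$ | $0<m<1$ | S, M, T |
| $a_s/a_p=1$ | $m=0$ | M, T |
| $a_s/a_p>1$ | $m<0$ | T, M, T |

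These transitions are of second order. To see this, let $I_j=\int_kk^j\mathcal E_k^{-3}$. Then

$$
dA=-I_2\,db-I_0\,dC,\qquad dB=I_4\,db+I_2\,dC .
$$

In S we have $dA=0$ and $b=-2\mu$. In T we have $dB=0$ and $C=\mu^2$. The substitution $k\to\kappa^2/k$ shows that $I_4=\kappa^4I_0$. Equation (6) then gives the same value just outside either edge of M:

$$
\frac{dn}{d\mu}=\frac{a_s}2-\Big(I_4-\frac{I_2^2}{I_0}\Big).
$$

The bracket is positive by the Cauchy–Schwarz inequality, whereas $dn/d\mu=a_s/2$ inside M. So the compressibility has a finite jump.

Two limits of (17) are worth noting. At weak coupling ($m\to1$), M is a thin strip along $1/(a_pp_F)\simeq4/\pi-a_sp_F$. At fixed $r$ its width in $a_sp_F$ is asymptotically $8\pi(a_sp_F)^2e^{-\pi a_sp_F}$.

For $r\to\infty$, M follows the line $a_pp_F=\pi/4$. On this line a pure triplet state would have $\mu=0$ and would close its gap in a topological transition. Since $|\mu|\ge\kappa^2$ everywhere in T, an arbitrarily weak *s*-wave attraction removes that transition. This is an explicit realization of the gapped route between superfluids discussed in Ref. [12].

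### C. Comparison with the earlier diagram

Reference [9] places a triple point at $a_sp_F=a_pp_F=\pi/4$, arguing that all three phases have $\mu=0$ there. For the singlet, however, $\mu=0$ means $m=1/2$. Equations (6) and (14), with Legendre's relation $K(2E-K)=\pi/2$, then give $a_sp_F=1/2$ rather than $\pi/4$.

For $a_s=a_p=a$, the window (17) is $0<ap_F<\pi/2$, so the proposed triple point lies in the middle of M. The mixed state there has $\mu=0$, $x=a^{-4}$ and $y=2a^{-2}$. Its energy density is $-1/(4a^3)$, below the pure triplet value $-\pi^2/(48a^3)$.

The second reported triple point is $(a_sp_F,a_pp_F)=(1.72,2.39)$, where $r\approx0.72$. Since this exceeds $R(1/2)=2/\pi$, we have $K<K(1/2)=1.854\ldots$. The upper edge of (17) is then below $1.67$, and the point lies inside T.

## V. Hartree–Fock terms

The scheme above omits the normal contractions of the interaction. We now keep them, for $G'=0$ and zero temperature. We minimize $\langle H\rangle/L$ over translation-invariant Gaussian states on the modes $|k|\le\Lambda$, with $n_\uparrow=n_\downarrow=n/2$.

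Let $\tau_\sigma$ and $j_\sigma$ be the kinetic-energy and momentum densities, and let $\rho=\int_k\langle\psi^\dagger_{\uparrow k}\psi_{\downarrow k}\rangle$. By Wick's theorem the normal contractions add

$$
-g_s\Big(\frac{n^2}4-|\rho|^2\Big)-\frac G2\sum_\sigma\Big(\frac n2\tau_\sigma-j_\sigma^2\Big)
$$

to the energy density. The terms containing $\rho$ and $j_\sigma$ are non-negative, and they vanish in the unitary states of Sec. III.

The term containing $\tau_\sigma$ multiplies the kinetic energy by $Z=1-Gn/4$. Apart from the constant $-n^2/a_s$, we are left with $Z$ times the pairing problem with couplings $g_s/Z$ and $G/Z$. As $\Lambda\to\infty$ we have $Z\to1$, but $Z/G=1/G-n/4$ leaves a finite shift in (2).

The cut-off versions of (5) are convex in $(x,y)$, concave in $\mu$, and converge pointwise. Their saddle values therefore converge as well. The optimal Gaussian energy density is

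$$
e_G(n)=e(n;u)-\frac{n^2}{a_s},\qquad u=\frac1{a_p}+n ,
\tag{18}
$$

where $e(n;u)$ is the energy density of Sec. IV with $1/a_p$ replaced by $u$. The same *p*-wave shift is contained in the MF theory of Ref. [5], where it arises from the three-body coupling of Ref. [4].

Suppose the optimal state at density $n$ is mixed. By (13), $e=(2n-u)^2/(4a_s)+F_*(u)$. The function $F_*$ is concave, since it is a minimum of functions linear in $u$. Hence

$$
e_G''(n)=\frac1{2a_s}-\frac2{a_s}+F_*''\le-\frac3{2a_s}<0 .
\tag{19}
$$

*With the Hartree–Fock terms included, the mixed phase has negative compressibility at every coupling.* This conclusion is not sensitive to the exact size of the shift. If a three-body term changes it to $cn$ with $0<c<4$, the bound becomes $e_G''\le c(c-4)/(2a_s)<0$.

To see what replaces M, first take $r<0$. The parameter $m$ now solves $R(m)=r+na_s$, so it decreases with $n$. For $m\le0$ the state is T. For $0<m<1$, condition (17) becomes

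$$
\frac4{\pi^2}K(E-K)<r<\frac4{\pi^2}K(E-mK).
$$

Both bounds are non-negative at $m=0$, tend to $-\infty$ as $m\to1$, and decrease strictly wherever they are negative. The left bound equals $r$ at a single point $m_2$, and the right bound at a single point $m_1>m_2$. Define $n_j=[R(m_j)-r]/a_s$. The optimal state is then S for $n\le n_1$, M for $n_1<n<n_2$, and T for $n\ge n_2$.

Next consider the pure triplet branch, and put $v=-1/a_p>0$. Let $\tilde m$ and $\tilde\kappa$ be its own parameters. Since $u<n$, it has $\mu=\tilde\kappa^2$, and (6) and (14) give

$$
n=\frac{2\tilde\kappa}\pi E(\tilde m),\qquad \frac vn=\frac{K(\tilde m)}{E(\tilde m)}-1 .
$$

Because $E\le\pi/2$ and $K-E\ge\pi\tilde m/4$, we have $\tilde\kappa\ge n$ and $0\le\tilde m\le2v/n$. The pairing energy $e_T$ of this branch vanishes at $v=0$, and $\partial e_T/\partial v=y/4=\tilde\kappa^2(1-\tilde m)$. Integrating over $v$ gives

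$$
e_T\ge vn^2-v^2n,\qquad e_G=-\frac{1+r}{a_s}\,n^2+O(n)\quad(n\to\infty).
\tag{20}
$$

For $-1<r<0$, the function $e_G-\mu n$ is thus unbounded below at every $\mu$. The same holds for $r\ge0$, because $e_G$ does not increase with $1/a_p$. Gaussian states are admissible trial states, so this collapse is a property of the zero-range limit of (1) itself. The threshold $r=-1$ agrees with the known one for the dual Bose mixture [20].

For $r<-1$ a minimizing density exists at every $\mu$. It is non-decreasing in $\mu$, tends to infinity, and by (19) never lies in $(n_1,n_2)$.

Both S and T actually occur. Since $e_T$ increases strictly with $v$, the first relation in (20), taken at $v=1/a_s$, gives $e_G>-n/a_s^2$ for all $n\ge n_2$. The dilute singlet gas has $e_G=-n/a_s^2+O(n^2)$. So the minimizer is S for $\mu$ slightly above $-1/a_s^2$.

*In the Gaussian theory the gas collapses for $a_s/a_p>-1$. For $a_s/a_p<-1$ there is exactly one transition from S to T. It is of first order, with a density jump of at least $n_2-n_1$.*

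## VI. Summary

We have solved the pairing MF theory of one-dimensional fermions with *s*- and *p*-wave contact interactions. Its minimum is uniform and unitary at all couplings and temperatures, and an interspecies *p*-wave interaction acts only through (4). The ground-state diagram is given exactly by (15) and (17). It has second-order boundaries and no triple points, and it replaces the diagram of Ref. [9].

We have also shown that the mixed phase does not survive the Hartree–Fock terms. They lead to a direct first-order singlet–triplet transition or to collapse.

Apart from the variational proof of collapse, these are MF statements for a spin-balanced gas. In one dimension fluctuations destroy long-range order and may change the nature of the transitions. Extending the fluctuation theory of Ref. [5] to two components is a natural next step.

## References

1. X. Cui, Phys. Rev. A **94**, 043636 (2016).
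2. V. Pastukhov, Phys. Rev. A **102**, 013307 (2020).
3. T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).
4. Y. Sekino and Y. Nishida, Phys. Rev. A **103**, 043307 (2021).
5. X.-J. Liu and H. Hu, arXiv:2612.28850.
6. Y. Guo and H. Tajima, Phys. Rev. B **107**, 024511 (2023).
7. Y. Guo, arXiv:2609.37032.
8. Z. Li and S. T. Nguyen, arXiv:2601.04244.
9. A. Nikolaeva, O. Hryhorchak, and V. Pastukhov, arXiv:2303.09186.
10. K. Sun, C.-K. Chiu, H.-H. Hung, and J. Wu, arXiv:1311.2033.
11. P. Senarath Yapa, X. Guo, J. Maciejko, and F. Marsiglio, arXiv:2502.04739.
12. Y. Wang and L. Fu, arXiv:1703.06880.
13. R. Balian and N. R. Werthamer, Phys. Rev. **131**, 1553 (1963).
14. V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).
15. D. Rens, arXiv:2611.21773.
16. M. Marini, F. Pistolesi, and G. C. Strinati, Eur. Phys. J. B **1**, 151 (1998).
17. R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).
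18. C. Hainzl and R. Seiringer, arXiv:1511.01995.
19. A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss, arXiv:1612.03303.
20. D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).
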